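\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\clip}{clip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The Cost of Outlier Robustness in Linear Regression\\ with General Convex Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study structured linear regression with sub-Gaussian covariates of known covariance and heavy-tailed noise, when an adversary replaces a fraction $\eps$ of the observations. For $s$-sparse coefficients, tractable estimators pay for the outliers by squaring the sample size, from $s$ to $s^2$. We prove a law of this kind for every structure that has a linear, second-order cone or semidefinite description. Let $n_0$ be the squared Gaussian width, the sample size that suffices without outliers. For linear and second-order cone descriptions, error $O(\eps\sqrt{\log(1/\eps)})$ is attained in polynomial time from $\tilde O(n_0^2/\eps^2)$ observations. The exponent $2$ matches known conditional lower bounds. For an arbitrary semidefinite description of size $N$, the same error is attained from $\tilde O(n_0^3N^{\gamma}/\eps^2)$ observations in polynomial time, for every fixed $\gamma>0$, and from $\tilde O(n_0^3/\eps^2)$ observations in quasi-polynomial time. No such law holds if the structure is available only through an oracle. The proofs turn the dual certificates of the description into a matrix pencil along which outliers can be detected.
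\end{abstract}

\section{Introduction}
Consider the linear regression model
\begin{align}\label{model}
y_i=x_i^\top\beta^*+\xi_i,\qquad i=1,\dots,n,
\end{align}
where $\beta^*\in\R^d$ and $d$ may be much larger than $n$. Knowledge about $\beta^*$ is usually expressed by a convex penalty or constraint. Examples are sparsity, group sparsity, small total variation, monotonicity, low rank and membership in a combinatorial polytope. One theory covers all of them \cite{CRPW,NRWY,LM}. Let $T$ contain the normalized error directions that the penalty or constraint allows, and let
\[
w(T)=\E\sup_{v\in T}\langle g,v\rangle,\qquad g\sim\mathcal N(0,I_d),
\]
be its Gaussian width. For isotropic Gaussian covariates and noise level $\sigma$, a convex program attains
\beg{align}\label{clean}
\|\hat\beta-\beta^*\|_2\lesssim\sigma\,w(T)/\sqrt n\qquad\text{once}\qquad n\gtrsim n_0:=w(T)^2 .
\end{align}
We ask what becomes of \eqref{clean} under the following contamination.

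\begin{assumption}\label{a:out}
An adversary sees the whole sample and replaces at most $o$ of the pairs $(x_i,y_i)$ by arbitrary values. We observe the resulting pairs $(X_i,Y_i)$. The bound $o$ is known, $1\le o\le n/4$, and $\eps=o/n$.
\end{assumption}

Without a limit on computation, structure and outliers combine well \cite{Gao,PN}. Tractable robust estimators in high dimension go back to \cite{DKKLMS,LRV}, and for structured problems they have been built one structure at a time. The best understood case is sparsity \cite{BDLS,LSLC,SF,LN,DKKPP}, where $n_0\asymp s\log(d/s)$ and about $s^2$ observations are used. Sasai and Fujisawa \cite{SF} list this quadratic requirement as a remaining problem. There is now good evidence that it cannot be removed \cite{DKS,BB,LN}.

This leaves a more general question. Is the square a feature of the $\ell_1$ norm, or is it the price of robustness for any structure that convex programming can exploit? The known methods must bound a quadratic form over $T$, which is intractable in general, and they use a relaxation designed by hand for sparse vectors. We show that a relaxation can be computed from the convex program that defines $T$, and that the Gaussian width of $T$ controls its quality.

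Section~\ref{s:res} states the results and compares them with earlier work. Section~\ref{s:method} gives the estimator. Section~\ref{s:oracle} treats structures given by an oracle. Section~\ref{s:key} states the key propositions, and Section~\ref{s:proofs} proves them. The Appendix contains the remaining proofs. Throughout, $c$ and $C$ are positive absolute constants, $\lesssim$ hides such a constant, and $0<\delta\le1/4$. We write $\Ball$ for the Euclidean unit ball and $h_S(v)=\sup_{u\in S}\langle u,v\rangle$. As in \cite{SF}, convex programs are treated as solved exactly. We charge polynomial time for a semidefinite program of polynomial size and do not track bit complexity.

\section{Our results and relationship to previous studies}\label{s:res}
\subsection{Our results}
\begin{definition}[Lift]
A lift of $T\subset\R^d$ of size $N$ and block size $b$ is a representation
\[
T=\pi(\mathcal Z),\qquad\mathcal Z=\{Z\in\mathcal L:Z\succeq0\}.
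\]
Here $\pi$ is an affine map, and $\mathcal L$ is an affine space of symmetric $N\times N$ matrices that are block diagonal with blocks of order at most $b$. We require that $\mathcal Z$ be bounded and contain a positive definite matrix. By padding, we assume $N\ge d\ge3$.
\end{definition}
Linear programs have $b=1$, and general semidefinite programs have $b=N$. Second-order cone programs have $b=2$, because $\|v\|_2\le t$ can be written as $v_j^2\le t\,t_j$, $t_j\ge0$, $\sum_jt_j=t$.

\begin{assumption}\label{a:data}
The pairs $(x_i,\xi_i)$ are i.i.d., $x_i$ is independent of $\xi_i$, and $\E\xi_i^2\le\sigma^2$. Moreover $\E x_i=0$, the covariance $\Sigma\succ0$ is known, and $\|\langle x_i,v\rangle\|_{\psi_2}\le L\|\Sigma^{1/2}v\|_2$ for all $v$, where $L\ge1$.
\end{assumption}

\begin{assumption}\label{a:str}
We are given the following objects.
\begin{itemize}
\item[(i)] A convex function $\Omega:\R^d\to\R\cup\{\infty\}$ with compact sublevel sets and $\Omega(\beta^*)<\infty$, whose epigraph has a semidefinite description of size $N^{O(1)}$.
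\item[(ii)] A number $r_*\ge0$ and a lift, of size $N$ and block size $b$, of a set $T=-T\subset\Ball$ such that, for every $r\ge r_*$,
\[
\Omega(\beta^*+v)\le\Omega(\beta^*),\quad\|\Sigma^{1/2}v\|_2\le r\quad\Longrightarrow\quad\Sigma^{1/2}v\in rT.
\]
\item[(iii)] A number $w\in[1,\sqrt d]$ with $w\ge w(T)$. We put $n_0=w^2$.
\item[(iv)] A minimizer $\beta_0$ of $\Omega$, and a number $r_0>r_*$ with $r_0\ge\|\Sigma^{1/2}(\beta_0-\beta^*)\|_2$.
\end{itemize}
\end{assumption}

Condition (ii) is the usual hypothesis behind \eqref{clean}. Here are two ways to meet it.
\begin{itemize}
\item \emph{Norm penalties.} If $\Omega$ is a norm and $\Omega(v)\le\tau\|\Sigma^{1/2}v\|_2$ on its descent cone, take $r_*=0$ and $T=\Sigma^{1/2}\{\Omega\le\tau\}\cap\Ball$. For the lasso with restricted eigenvalue constant $\mathfrak r$, we have $\tau=2\sqrt s/\mathfrak r$ and $n_0\lesssim(\max_j\Sigma_{jj}/\mathfrak r^2)\,s\log d$.
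\item \emph{Constraints.} If $\beta^*\in K$, take for $\Omega$ the convex indicator of $K$, any $r_*>0$, and $T=r_*^{-1}\Sigma^{1/2}(K-K)\cap\Ball$. A lift of $K$ gives a lift of $T$ of comparable size, with block size $\max(b,2)$.
\end{itemize}

The estimator runs for $J\ge1$ iterations. Put $\ell=\log(NnJ/\delta)$. The term $2^{-J}r_0$ below is negligible after logarithmically many iterations, so a very crude $r_0$ is enough.

\begin{theorem}[Small blocks]\label{t:small}
Suppose that Assumptions \ref{a:out}, \ref{a:data} and \ref{a:str} hold, and let
\[
\Theta_1=\frac{w+\sqrt{\log(J/\delta)}}{\sqrt n}+\eps\sqrt{\log\frac1\eps}+\sqrt\eps\,\ell\Big(\frac{b^2w^4}{n}\Big)^{1/4}.
\]
If $n\ge\ell^2$ and $L^3\Theta_1\le c$, an estimator computable in time polynomial in $n,N,J$ satisfies, with probability at least $1-\delta$,
\[
\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\le CL^3\sigma\Theta_1+r_*+2^{-J}r_0 .
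\]
\end{theorem}
The first term of $\Theta_1$ is the rate \eqref{clean}. For $b\le2$, we have $\Theta_1\lesssim\eps\sqrt{\log(1/\eps)}$ as soon as $n\ge\ell^4n_0^2/\eps^2$.

\begin{theorem}[Arbitrary semidefinite lifts]\label{t:sdp}
Suppose that Assumptions \ref{a:out}, \ref{a:data} and \ref{a:str} hold. For an integer $1\le k\le\log N$, let $\bar w=wN^{8/k}\ell^4$ and
\[
\Theta_2=\frac{\bar w^2}{\sqrt n}+\eps\sqrt{\log\frac1\eps}+\sqrt\eps\Big(\frac{\bar w^6}{n}\Big)^{1/4}.
\]
If $L^3\Theta_2\le c$, there is an estimator that satisfies, with probability at least $1-\delta$,
\[
\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\le CL^3\sigma\Theta_2+r_*+2^{-J}r_0 .
\]
It is computed by a preprocessing step of time $N^{O(k)}$, which does not use the data, followed by a computation of time polynomial in $n,N,J$ and $(w\log N)^k$.
\end{theorem}
Three choices of $k$ are useful. In each row of the table, $\Theta_2\lesssim\eps\sqrt{\log(1/\eps)}$.
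\begin{center}
\begin{tabular}{lll}
order of $k$&sufficient $n$&time\\\hline
constant&$\tilde O(n_0^3N^\gamma/\eps^2)$, any fixed $\gamma>0$&polynomial\\
$\log N$&$\tilde O(n_0^3/\eps^2)$&quasi-polynomial\\
$\log N/\log(3w\log N)$&$(n_0\ell)^{O(1)}/\eps^2$&polynomial after preprocessing
\end{tabular}
\end{center}
Theorem~\ref{t:sdp} puts no restriction on how the semidefinite program is built. For example, it applies to every level of a sum-of-squares hierarchy, with $w$ the width of that relaxation.

Our third result, Theorem~\ref{t:oracle}, shows that these statements cannot be obtained by treating the constraint as a black box. With only an oracle for it, a set with polylogarithmic $n_0$ can require of order $\sqrt d$ observations.

\subsection{Relationship to previous studies}
\subsubsection{Sparse coefficients}
For the lasso, Theorem~\ref{t:small} gives the known-covariance bound of \cite{SF} up to logarithmic factors. Their logarithmic factors are better, and they need no initial radius. On the other hand, their bound involves the largest $2s^2$-sparse eigenvalue of $\Sigma$ and requires $n\gtrsim s^2\log(d/s)$ for every $\eps$. Ours involves no sparse upper eigenvalue and applies from $n=\tilde O(s+\eps^2s^2)$ on. Unknown covariance is studied in \cite{LN} for sparse vectors and in \cite{ABCS} without structure.

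Under a variant of the planted clique conjecture, and in a range of parameters, error $\tau$ in sparse regression requires $n=\tilde\Omega(\eps^2s^2/\tau^4)$ \cite{BB}. This matches the last term of $\Theta_1$. Under that conjecture, the exponent of $n_0$ in Theorem~\ref{t:small} therefore cannot be lowered.

\subsubsection{General convex constraints}
Minimax rates for robust mean estimation under general constraints are obtained in \cite{PN,PPN}, by procedures that are not computationally efficient. Polynomial-time estimators are known for certain type-2 convex bodies \cite{Ney}. We know of no earlier efficient robust estimator that is controlled by the Gaussian width for all linear programming descriptions, or for all semidefinite ones.

Our analysis uses the correspondence between lifts and dual certificates \cite{Yan,GPT}. Entropy was used to approximate such certificates by juntas in \cite{CLRS} and by low-degree sums of squares in \cite{LRS}. Those papers prove lower bounds for combinatorial optimization. The approximation in \cite{LRS} is relative to a given family of tests. Our Lemma~\ref{l:sos} approximates in norm, after Gaussian smoothing. A passage from sum-of-squares programs to spectral methods for planted problems is given in \cite{HKPRSS}. The matrices there are polynomial in the input, whereas ours are linear and give a bound valid for every input.

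\subsubsection{Remaining problems}
For general semidefinite lifts, we do not know whether the exponent $3$ can be lowered to $2$. We also do not know whether the preprocessing can be made polynomial without the factor $N^\gamma$. Unknown $\Sigma$ is not treated here.

\section{Method and result}\label{s:method}
Replacing $x_i$ by $\Sigma^{-1/2}x_i$ and $\beta$ by $\Sigma^{1/2}\beta$, we assume from now on that $\Sigma=I$.

\subsection{Some properties of matrix pencils}
\begin{definition}[Pencil]
A pencil of size $m$ and aspect $\kappa\ge1$ is a tuple $B=(B_1,\dots,B_d)$ of $m\times m$ matrices with
\[
\sum_jB_jB_j^\top\preceq I,\qquad\sum_jB_j^\top B_j\preceq\kappa I .
\]
For $v\in\R^d$ and a symmetric $d\times d$ matrix $M$, put
\[
B(v)=\sum_jv_jB_j,\qquad\mathcal B(M)=\sum_{j,l}M_{jl}\,B_j\otimes B_l^\top,\qquad\mathcal K_B=\{(\langle B_j,Z\rangle)_{j\le d}:\|Z\|_{S_1}\le1\},
\]
where $\|\cdot\|_{S_1}$ is the trace norm.
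\end{definition}
We use three properties:
\begin{gather}
h_{\mathcal K_B}(v)=\|B(v)\|_\op\le\|v\|_2,\qquad w(\mathcal K_B)\le\sqrt{2\kappa\log(2m)},\label{pen1}\\
|u^\top Mu|\le R^2\|\mathcal B(M)\|_\op\qquad\text{for }u\in R\mathcal K_B.\label{pen2}
\end{gather}
The first is the Cauchy--Schwarz inequality, and the second is the standard bound for Gaussian matrix series \cite{Tro}. The third follows from $u^\top Mu=R^2\langle\mathcal B(M),Z\otimes Z^\top\rangle$. For $B_j=e_je_j^\top$, the set $\mathcal K_B$ is the $\ell_1$ ball and $\|\mathcal B(M)\|_\op=\max_{j,l}|M_{jl}|$. Thus \eqref{pen2} extends the inequality on which the sparse methods rest.

\subsection{Method}
The estimator has three steps. The quantity $\Theta$ is defined in \eqref{theta} below, and $C_1,C_2$ are absolute constants.

\subsubsection{PENCIL}
From the lift of $T$, compute a pencil $B$, a number $R$ and a symmetric compact convex set $V$ such that
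\begin{align}\label{cover}
V\subset R\mathcal K_B\cap2\Ball,\qquad T\subset V+\tfrac12\Ball .
\end{align}
This is the new step. It is carried out in Propositions~\ref{p:small} and~\ref{p:sdp}.

\subsubsection{WEIGHT}
Over $a\in[0,1]^n$ and symmetric $M$, solve the semidefinite program
\begin{align}\label{weight}
\text{minimize }\|\mathcal B(M)\|_\op\qquad\text{subject to}\qquad\frac1n\sum_ia_iX_iX_i^\top\preceq I+M,\quad\sum_ia_i\ge n-o .
\end{align}
Below, $a$ denotes the optimal weights. Weighting the covariates before a regression step follows \cite{BDLS,PJL,SF}.

\subsubsection{REFINE}
Let $\clip_\tau$ be the projection of $\R$ onto $[-\tau,\tau]$. For $t=0,\dots,J-1$, put
\begin{align*}
\tau_t&=C_1L^2(\sigma+r_t),\qquad e_t=r_t/16+C_2L^3(\sigma+r_t)\Theta,\qquad r_{t+1}=\max(r_*,4e_t),\\
z_t&=\beta_t+\frac1n\sum_ia_i\clip_{\tau_t}(Y_i-X_i^\top\beta_t)\,X_i,\\
\beta_{t+1}&\in\arg\min\{\Omega(\beta):h_V(\beta-z_t)\le e_t\}.
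\end{align*}
If the last program is infeasible, keep $\beta_t$. The output is $\hat\beta=\beta_J$. This is a robust gradient iteration in the spirit of \cite{PSBR,LSLC}. It tests the gradient only along $V$, so the pencil need not cover $T$ exactly.

\subsection{Result}
\begin{theorem}\label{t:main}
Suppose that Assumptions \ref{a:out}, \ref{a:data} and \ref{a:str} hold with $\Sigma=I$. Suppose that \eqref{cover} holds for a pencil of size $m$ and aspect $\kappa$. Let $\ell_B=\log(mn/\delta)$, let $\omega\ge w+w(V)+\sqrt{\log(J/\delta)}$, and put
\begin{align}\label{theta}
\Theta=\frac\omega{\sqrt n}+\eps\sqrt{\log\frac1\eps}+\sqrt\eps\,R\Big(\frac{\kappa\ell_B^2}n\Big)^{1/4}.
\end{align}
If $n\ge\kappa\ell_B^2$ and $C_2L^3\Theta\le1/16$, then with probability at least $1-\delta$,
\[
\|\hat\beta-\beta^*\|_2\le8C_2L^3\sigma\Theta+r_*+2^{-J}r_0 .
\]
\end{theorem}
The proof is in Appendix~\ref{s:appA}.

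\section{Estimation without a description of the constraint}\label{s:oracle}
Least squares over a convex set needs only an oracle for the set. Robust estimation needs more. For $v\in\R^d$ and $w\ge1$, let
\[
K_v=\mathrm{conv}\big(\{\pm v\}\cup wd^{-1/2}\Ball\big).
\]
\begin{theorem}\label{t:oracle}
Let $0<\eps\le1/4$, $C/\eps\le n\le c\sqrt d$ and $1\le w\le\sqrt d/4$. Consider an estimator with unlimited computing power that accesses $K_v$ only through $Q$ membership or linear optimization queries, where
\[
Q+1\le c\exp(c\eps w^2/\log n).
\]
Then there are $v\in2\Ball$ and $\beta^*\in K_v$ with the following property. For covariates $\mathcal N(0,I)$, some Gaussian noise of variance at most $1$, and some adversary that replaces at most $\eps n$ pairs, $\|\hat\beta-\beta^*\|_2\ge\sqrt\eps/10$ with probability at least $1/2$.
\end{theorem}
The proof is in Appendix~\ref{s:appB}. For comparison, fix a small $\eps$ and take $w=\log^2d$. The set $K_v$ has width at most $w+2$ and a lift with $b=2$ and $N=O(d)$. Given that lift, Theorem~\ref{t:small} with $r_*=\eps$ attains error $O(\eps\sqrt{\log(1/\eps)})$ from polylogarithmically many observations. With polynomially many oracle queries, $c\sqrt d$ observations are not enough. The lift reveals $v$, and the theorem shows that a general method has to read such information from the description.

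\section{Key techniques}\label{s:key}
In this section, $T=-T\subset\Ball$ has a given lift of size $N$ and block size $b$, and $w\in[1,\sqrt d]$ bounds $w(T)$.

\subsection{Key proposition for Theorem~\ref{t:small}}
\begin{proposition}\label{p:small}
In polynomial time, one can compute a pencil $B$ of size $N$ and aspect $1$, and a number $R\le Cw\sqrt{b\log N}$, such that $T\subset R\mathcal K_B$.
\end{proposition}
For $b=1$ the pencil is diagonal. So every symmetric polytope with a small linear programming description lies in an $\ell_1$ ball over a dictionary of $N$ vectors of norm at most one, and the radius is its width up to a factor $\sqrt{\log N}$.

\begin{proof}[Proof of Theorem~\ref{t:small}]
Apply Theorem~\ref{t:main} with this pencil, $V=T$ and $\omega=2w+\sqrt{\log(J/\delta)}$. Then $\ell_B\le\ell$ and $R^4\ell_B^2\lesssim b^2w^4\ell^4$, so $\Theta\lesssim\Theta_1$.
\end{proof}

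\subsection{Key proposition and lemmas for Theorem~\ref{t:sdp}}
\begin{proposition}\label{p:sdp}
Let $1\le k\le\log N$. In time $N^{O(k)}$, one can compute a number $R\le CwN^{8/k}\log^3N$ and a pencil $B$, of aspect $2R^2$ and size $m\le N^C(w\log N)^{4k}$, such that
\[
T\subset R\mathcal K_B+\tfrac12\Ball .
\]
\end{proposition}
\begin{proof}[Proof of Theorem~\ref{t:sdp}]
Take $V=R\mathcal K_B\cap2\Ball$. Since $T\subset\Ball$, \eqref{cover} holds. We have $\ell_B\lesssim\ell^2$. By \eqref{pen1}, $w(V)\lesssim R^2\ell\lesssim\bar w^2$, so we may take $\omega=C\bar w^2$. Also $R^4\kappa\ell_B^2\lesssim\bar w^6$, and hence $\Theta\lesssim\Theta_2$. Finally $\kappa\ell_B^2\lesssim\bar w^4\le n\Theta_2^2$, so $\kappa\ell_B^2\le n$ if $c$ is small. Theorem~\ref{t:main} applies.
\end{proof}

Proposition~\ref{p:sdp} rests on two lemmas. The norms $\|\cdot\|_{L_p}$ refer to the standard Gaussian measure, with the Frobenius norm for matrix-valued functions. Let $\Pi_D$ be the orthogonal projection onto polynomials of degree at most $D$, and let
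\[
U_\rho F(x)=\E F\big(\rho x+\sqrt{1-\rho^2}\,g\big).
\]
The operator $U_\rho$ multiplies the Hermite component of degree $j$ by $\rho^j$. A \emph{matrix sum of squares} of degree $2k$ is a sum $\sum_ip_i(x)p_i(x)^\top$, where the $p_i$ are vectors of polynomials of degree at most $k$.

The first lemma says that smoothing turns any positive semidefinite function into an approximate sum of squares. The bounds do not depend on $d$.
\begin{lemma}\label{l:sos}
Let $N\ge3$ and $1\le k\le\log N$. There is an explicit $\rho\in[cN^{-8/k}/\log N,\,1]$ with the following property. If $\Lambda$ is a measurable function from $\R^d$ to the positive semidefinite $N\times N$ matrices and $\|\Lambda\|_{L_2}\le1$, then some matrix sum of squares $S$ of degree $2k$ satisfies
\[
\|\Pi_{2k}U_\rho\Lambda-S\|_{L_2}\le1/N .
\]
\end{lemma}
The second lemma bounds a form by a pencil.
\begin{lemma}\label{l:tensor}
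Let $1\le j\le D$, $M\ge1$, $\theta=1/(DM^D)$ and $q=1+\lfloor\log_2(1/\theta)\rfloor$. From a tensor $P\in(\R^d)^{\otimes j}$, one can compute in time polynomial in $d^j$ and $q$ a pencil $B$, of size at most $Dq^2\theta^{-2}$ and aspect $2q^2M^2$, such that
\[
\|x\|_2\le M,\quad\|B(x)\|_\op\le\frac1{2q}\qquad\Longrightarrow\qquad|\langle P,x^{\otimes j}\rangle|\le2\|P\|_\F .
\]
\end{lemma}

\section{Proofs of Propositions~\ref{p:small} and~\ref{p:sdp}}\label{s:proofs}
\subsection{Preparation}
Let $Z_0$ maximize $\log\det$ over $\mathcal Z$. The change of variables $Z\mapsto Z_0^{-1/2}ZZ_0^{-1/2}$ preserves the blocks, so we may assume $Z_0=I$. First-order optimality then gives $\Tr Z=N$ on $\mathcal L$.

Write $h=h_T$. By strong duality, for each $x\in\R^d$ there is a block diagonal $\Lambda(x)\succeq0$ with
\begin{align}\label{dual}
\langle\Lambda(x),Z\rangle=h(x)-\langle x,\pi(Z)\rangle\qquad\text{for all }Z\in\mathcal L.
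\end{align}
We take the solution of least Frobenius norm, which is measurable in $x$. Putting $Z=I$ and using $T=-T$ gives $\Tr\Lambda(x)\le2h(x)$. Since $h$ is $1$-Lipschitz, $h(g)$ has variance at most $1$. Therefore
\begin{align}\label{norms}
\|h\|_{L_2}\le2w,\qquad\|\Lambda\|_{L_2}\le4w .
\end{align}

\subsection{Proof of Proposition~\ref{p:small}}
Consider the following program in $R$ and in symmetric block diagonal matrices $P\succeq I/N$ and $G_1,\dots,G_d$:
\begin{align}\label{prog}
\text{minimize }R\quad\text{subject to}\quad\sum_jG_jP^{-1}G_j\preceq P,\quad\langle P,Z\rangle=R,\quad\langle G_j,Z\rangle=\pi(Z)_j\quad(Z\in\mathcal L).
\end{align}
By Schur complements, it is a semidefinite program of polynomial size. For a feasible point, $B_j=P^{-1/2}G_jP^{-1/2}$ is a pencil of aspect $1$. For $Z\in\mathcal Z$, we have $\pi(Z)_j=\langle B_j,P^{1/2}ZP^{1/2}\rangle$ and $\|P^{1/2}ZP^{1/2}\|_{S_1}=R$. Hence $T\subset R\mathcal K_B$. It remains to bound the optimal value.

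Let $P=\E\Lambda(g)+(w/N)I$ and $G_j=-\E[g_j\Lambda(g)]$. Since $h$ is even, \eqref{dual} gives, on $\mathcal L$,
\[
\langle G_j,Z\rangle=\pi(Z)_j,\qquad\langle P,Z\rangle=w(T)+w\le2w.
\]
Fix $\zeta$ with $\zeta^\top P\zeta=1$, and put $\lambda(x)=\zeta^\top\Lambda(x)\zeta\ge0$. Then $\E\lambda(g)\le1$. Also $\|\zeta\|_2^2\le N/w$, so $\|\lambda\|_{L_2}\le4N$ by \eqref{norms}. For a unit vector $v$, split according to whether $|\langle v,g\rangle|\le s:=\sqrt{8\log N}$. This gives the level-one inequality
\[
|\E\lambda(g)\langle v,g\rangle|\le s+4N\cdot Ce^{-s^2/8}\le C\sqrt{\log N}=:\alpha ,
\]
where we may take $\alpha\ge1$. Thus the symmetric matrices $A_j=P^{-1/2}G_jP^{-1/2}$ satisfy $\|\sum_jv_jA_j\|_\op\le\alpha$ for all unit $v$. Equivalently, $\sum_j(\eta^\top A_j\zeta)^2\le\alpha^2$ for all unit $\eta,\zeta$. Take $\zeta$ in one block and sum over an orthonormal basis $\eta$ of that block. We obtain $\sum_jA_j^2\preceq b\alpha^2I$. Hence $(\alpha\sqrt b\,P,G)$ is feasible in \eqref{prog}, with $R\le2\alpha\sqrt b\,w$.\qed

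\subsection{Proof of Lemma~\ref{l:sos}}
Call $\E\Tr\Lambda(g)$ the \emph{mass} of $\Lambda$. It is at most $\sqrt N$. Let $\eta=N^{-5}/2$, let $p=\lceil C\log^2N\rceil$ with $C$ large, and write $U=U_{e^{-1/p}}$.

\paragraph{Step 1: a dichotomy.}
Let $\Gamma$ be a positive semidefinite function with $\|\Gamma\|_{L_2}\le1$ and mass $\mu>0$. Put $\Psi=\Gamma^{1/2}$. The conditional variance
\[
\Gamma'=U\Gamma-(U\Psi)(U\Psi)^\top
\]
satisfies $0\preceq\Gamma'\preceq U\Gamma$. Let $\mu'$ be its mass, and put $H(\Gamma)=\E\Tr[\Gamma\log\Gamma]$. We claim that
\begin{align}\label{drop}
H(\Gamma)-H(U\Gamma)\ge\mu' .
\end{align}
For positive semidefinite $A,A'$, with the range of $A$ contained in that of $A'$,
\begin{align}\label{klein}
\Tr[A\log A-A\log A'-A+A']\ge\|A^{1/2}-A'^{1/2}\|_\F^2 .
\end{align}
Indeed, expanding in the two eigenbases reduces \eqref{klein} to the scalar inequality $a\log(a/a')\ge2a-2\sqrt{aa'}$. Let $(x,z)$ be standard Gaussian vectors with correlation $e^{-1/p}$. Apply \eqref{klein} to $A=\Gamma(z)$ and $A'=U\Gamma(x)=\E[A\mid x]$, and take expectations. The left side becomes $H(\Gamma)-H(U\Gamma)$. The right side is at least $\E\|\Psi(z)-U\Psi(x)\|_\F^2=\mu'$, because the conditional mean is the best predictor. This proves \eqref{drop}.

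Jensen's inequality, applied to the eigenvalues of $\Gamma$, also gives
\begin{align}\label{range}
\mu\log(\mu/N)\le H(\Gamma)\le\mu\log(\|\Gamma\|_{L_2}^2/\mu)\le\mu\log(1/\mu).
\end{align}

\paragraph{Step 2: iteration.}
Put $\Lambda_0=\Lambda$, and for $i=1,\dots,p$ apply Step 1 to $\Gamma=\Lambda_{i-1}$, of mass $\mu_{i-1}$.
\begin{itemize}
\item If $\mu'\le\mu_{i-1}/2$, call step $i$ a \emph{split}, and put $\Lambda_i=\Gamma'$ and $\Phi_i=U(\Lambda_{i-1}^{1/2})$.
\item Otherwise put $\Lambda_i=U\Lambda_{i-1}$.
\end{itemize}
(If the mass is zero, all later functions are zero.) In both cases $\|\Lambda_i\|_{L_2}\le1$. A split at least halves the mass. Any other step keeps the mass $\mu$ and, by \eqref{drop}, lowers $H$ by at least $\mu/2$. While $\mu>\eta$, \eqref{range} allows at most $2\log(N/\eta^2)$ such steps in a row. Moreover $O(\log N)$ splits bring the mass below $\eta$. By the choice of $p$, the mass of $\Lambda_p$ is at most $\eta$.

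Put $\rho_1=N^{-8/k}/\sqrt p$ and $\rho=\rho_1/e$, so that $U_\rho=U_{\rho_1}U^p$. Then
\begin{align}\label{decomp}
U_\rho\Lambda=U_{\rho_1}\Lambda_p+\sum_{i\text{ split}}U_{\tau_i}[\Phi_i\Phi_i^\top],\qquad\tau_i\le\rho_1,\qquad\sum_{i\text{ split}}\mu_{i-1}\le2\sqrt N .
\end{align}

\paragraph{Step 3: truncation.}
Fix a split $i$ and write $\tau=\tau_i$. Let $\nu_j$ be the squared norm of the Hermite component of degree $j$ of $\Lambda_{i-1}^{1/2}$, so that $\sum_j\nu_j=\mu_{i-1}$. Put $\phi(x,y)=\Phi_i(\tau x+\sqrt{1-\tau^2}\,y)$, where $y$ is a second standard Gaussian vector. Then $U_\tau[\Phi_i\Phi_i^\top]=\E_y[\phi\phi^\top]$.

Let $\phi_a$ be the Hermite component of $\phi$ of degree $a$ in $x$. Replace $x$ by a copy with correlation $s$ and take the inner product with $\phi$. This gives
\[
\sum_as^a\|\phi_a\|_{L_2}^2=\sum_je^{-2j/p}\nu_j\,(s\tau^2+1-\tau^2)^j .
\]
Write $\phi=\phi_{\le k}+\phi_{>k}$. Comparing coefficients of $s^a$, we find
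\[
\|\phi_{>k}\|_{L_2}^2=\sum_je^{-2j/p}\nu_j\,\mathbb P\{\mathrm{Bin}(j,\tau^2)>k\}\le\sum_je^{-2j/p}\nu_j\frac{(j\tau^2)^k}{k!}\le\mu_{i-1}(p\rho_1^2)^k=\mu_{i-1}N^{-16}.
\]
The second inequality uses $(2j/p)^k/k!\le e^{2j/p}$.

The function $S_i=\E_y[\phi_{\le k}\phi_{\le k}^\top]$ is a matrix sum of squares of degree $2k$, since its Gram matrix is an average of positive semidefinite matrices. From $\phi\phi^\top-\phi_{\le k}\phi_{\le k}^\top=\phi_{>k}\phi^\top+\phi_{\le k}\phi_{>k}^\top$ and the Cauchy--Schwarz inequality,
\[
\|U_\tau[\Phi_i\Phi_i^\top]-S_i\|_{L_1}\le2\mu_{i-1}N^{-8}.
\]
Let $S=\sum_iS_i$ and $F=U_\rho\Lambda-S$. By \eqref{decomp}, $\|F\|_{L_1}\le\eta+4N^{-15/2}\le N^{-5}$.

\paragraph{Step 4: from $L_1$ to $L_2$.}
Let $E=\Pi_{2k}F=\Pi_{2k}U_\rho\Lambda-S$. Gaussian hypercontractivity \cite{Jan} gives $\|f\|_{L_4}\le3^k\|f\|_{L_2}$ for polynomials of degree at most $2k$. By Minkowski's inequality this holds for matrix-valued $f$ too. By duality, $\|E\|_{L_2}\le3^k\|F\|_{L_{4/3}}$. Also $F=E+(I-\Pi_{2k})U_\rho\Lambda$. H\"older's inequality now gives
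\[
\|E\|_{L_2}^2\le9^k\|F\|_{L_1}\|F\|_{L_2}\le9^kN^{-5}(1+\|E\|_{L_2})\le\tfrac12N^{-2}(1+\|E\|_{L_2}),
\]
where we used $9^k\le N^{2.2}$ and $N\ge3$. Hence $\|E\|_{L_2}\le1$, and then $\|E\|_{L_2}\le1/N$.\qed

\subsection{Proof of Lemma~\ref{l:tensor}}
Assume $\|P\|_\F=1$. We use the canonical matrix product form of a tensor \cite{Vid}. For $0\le i\le j$, take the singular value decomposition between the first $i$ indices and the others:
\[
P=\sum_as^{(i)}_a\,u^{(i)}_a\otimes v^{(i)}_a,\qquad S_i=\mathrm{diag}(s^{(i)}_a)\succ0 .
\]
Here $S_0=S_j=1$, $u^{(0)}=v^{(j)}=1$ and $v^{(0)}=u^{(j)}=P$. For $1\le i\le j$ and $l\le d$, define matrices
\[
\Gamma^{(i)}_l(a,a')=\frac{\langle P,\,u_a^{(i-1)}\otimes e_l\otimes v_{a'}^{(i)}\rangle}{s_a^{(i-1)}s_{a'}^{(i)}} .
\]
Then
\[
v_a^{(i-1)}=\sum_{l,a'}\Gamma_l^{(i)}(a,a')\,s_{a'}^{(i)}\,e_l\otimes v_{a'}^{(i)},\qquad u_{a'}^{(i)}=\sum_{l,a}s_a^{(i-1)}\,\Gamma_l^{(i)}(a,a')\,u_a^{(i-1)}\otimes e_l .
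\]
Iterating the first identity, and using orthonormality in both, we obtain
\begin{gather}
\langle P,x^{\otimes j}\rangle=\Gamma^{(1)}(x)\,S_1\,\Gamma^{(2)}(x)\cdots S_{j-1}\,\Gamma^{(j)}(x),\label{mps}\\
\sum_l\Gamma_l^{(i)}S_i^2\,\Gamma_l^{(i)\top}=I,\qquad\sum_l\Gamma_l^{(i)\top}S_{i-1}^2\,\Gamma_l^{(i)}=I.\label{canon}
\end{gather}
By \eqref{canon}, both $\Gamma^{(i)}(x)S_i$ and $S_{i-1}\Gamma^{(i)}(x)$ have operator norm at most $\|x\|_2$.

Let $\tilde S_i$ be $S_i$ with the entries below $\theta$ set to zero. At most $\theta^{-2}$ entries remain. Replace $S_1,S_2,\dots$ by $\tilde S_1,\tilde S_2,\dots$ in \eqref{mps}, one at a time. Each replacement changes the product by at most $\theta\|x\|_2^j$. For $\|x\|_2\le M$, this gives
\begin{align}\label{trunc}
|\langle P,x^{\otimes j}\rangle|\le1+\prod_{i=1}^j\big\|\tilde S_{i-1}^{1/2}\,\Gamma^{(i)}(x)\,\tilde S_i^{1/2}\big\|_\op .
\end{align}

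Group the remaining singular values into the $q$ classes $(2^{-\alpha-1},2^{-\alpha}]$, $0\le\alpha<q$. Each matrix in \eqref{trunc} becomes a $q\times q$ array of blocks. Let $A(x)=\sum_lx_lA_l$ be the block with row class $\alpha$ and column class $\alpha'$. On class $\alpha'$ we have $S_i\preceq2^{\alpha'+1}S_i^2$, and similarly for $S_{i-1}$ on class $\alpha$. So \eqref{canon} gives
\[
\sum_lA_lA_l^\top\preceq2^{1+\alpha'-\alpha}I,\qquad\sum_lA_l^\top A_l\preceq2^{1+\alpha-\alpha'}I .
\]
Put $\chi=2^{|\alpha-\alpha'|}$. After transposing $A$ if necessary, these bounds are $2/\chi$ and $2\chi$.

If $\chi>2q^2M^2$, then $\|A(x)\|_\op\le M\sqrt{2/\chi}\le1/q$ whenever $\|x\|_2\le M$. Let $B$ be the direct sum of all the other blocks, each divided by $\sqrt2$ and padded to a square. It is a pencil of the stated size and aspect. If $\|x\|_2\le M$ and $\|B(x)\|_\op\le1/(2q)$, then every block has norm at most $1/q$. Every factor in \eqref{trunc} is then at most $1$.\qed

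\subsection{Proof of Proposition~\ref{p:sdp}}
Take $\rho$ from Lemma~\ref{l:sos}, and put $W=24w/\rho\le CwN^{8/k}\log N$. We look for a matrix sum of squares $S$ of degree $2k$, a matrix polynomial $E$ and a scalar polynomial $f$, both of degree at most $2k$, such that
\begin{align}\label{cert}
\langle S(x)+E(x),Z\rangle=f(x)-\langle x,\pi(Z)\rangle\quad(x\in\R^d,\ Z\in\mathcal L),\qquad\|f\|_{L_2}+N\|E\|_{L_2}\le W/4 .
\end{align}
This is a semidefinite program of size $N^{O(k)}$ in the coefficients. It is feasible. Indeed, apply $\rho^{-1}\Pi_{2k}U_\rho$ to \eqref{dual}, which leaves the linear term unchanged. Then take $f=\rho^{-1}\Pi_{2k}U_\rho h$, and apply Lemma~\ref{l:sos} to $\Lambda/(4w)$. By \eqref{norms}, $\|f\|_{L_2}\le2w/\rho$ and $N\|E\|_{L_2}\le4w/\rho$.

Compute a solution of \eqref{cert}. For $Z\in\mathcal Z$, we have $\langle S(x),Z\rangle\ge0$ and $\|Z\|_\F\le N$. Replacing $x$ by $x+g$ in \eqref{cert} and taking expectations, we obtain
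\begin{align}\label{major}
h(x)\le|\E f(x+g)|+N\|\E E(x+g)\|_\F\qquad\text{for all }x\in\R^d .
\end{align}
For a scalar polynomial $\varphi$ of degree at most $2k$, the Hermite expansion gives
\[
\E\varphi(x+g)=\sum_{j=0}^{2k}\langle\varphi_j,x^{\otimes j}\rangle,\qquad\sum_jj!\,\|\varphi_j\|_\F^2=\|\varphi\|_{L_2}^2,
\]
where $\varphi_j=\E\nabla^j\varphi(g)/j!$. In particular $\sum_j\|\varphi_j\|_\F\le2\|\varphi\|_{L_2}$.

Apply Lemma~\ref{l:tensor}, with $D=2k$ and $M=2W$, to all $\varphi_j$ with $j\ge1$, where $\varphi$ is $f$ or an entry of $E$. Let $B$ be the direct sum of the resulting pencils. If $\|x\|_2\le2W$ and $\|B(x)\|_\op\le1/(2q)$, then $|\E\varphi(x+g)|\le4\|\varphi\|_{L_2}$ for each such $\varphi$. Then \eqref{major} and \eqref{cert} give $h(x)\le W$. By homogeneity,
\[
h(x)\le\tfrac12\|x\|_2+R\|B(x)\|_\op\qquad\text{for all }x,\qquad R:=2qW .
\]
By \eqref{pen1}, the right side is the support function of $\frac12\Ball+R\mathcal K_B$. This proves the inclusion.

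The aspect is $2q^2M^2=2R^2$. Since $k\le\log N$ and $w\le\sqrt N$, we have $\theta^{-1}\le N^C(w\log N)^{2k}$ and $q\lesssim\log^2N$. The bounds on $R$, on $m$ and on the running time follow.\qed

\begin{thebibliography}{99}\small
\bibitem{ABCS} D. Adil, J. B{\l}asiok, H. Chen and D. N. Sridharan. On efficient robust regression with subquadratic samples. arXiv:2605.18042, 2026.
\bibitem{BDLS} S. Balakrishnan, S. Du, J. Li and A. Singh. Computationally efficient robust sparse estimation in high dimensions. COLT, 2017.
\bibitem{BB} M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. COLT, 2020.
\bibitem{CLRS} S. O. Chan, J. Lee, P. Raghavendra and D. Steurer. Approximate constraint satisfaction requires large LP relaxations. J. ACM, 2016.
\bibitem{CRPW} V. Chandrasekaran, B. Recht, P. Parrilo and A. Willsky. The convex geometry of linear inverse problems. Found. Comput. Math., 2012.
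\bibitem{CGT} R. Chen, A. Gittens and J. Tropp. The masked sample covariance estimator: an analysis using matrix concentration inequalities. Inf. Inference, 2012.
\bibitem{DKKLMS} I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart. Robust estimators in high dimensions without the computational intractability. FOCS, 2016.
\bibitem{DKKPP} I. Diakonikolas, D. Kane, S. Karmalkar, A. Pensia and T. Pittas. Robust sparse estimation for Gaussians with optimal error under Huber contamination. arXiv:2403.10416, 2024.
\bibitem{DKS} I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS, 2017.
\bibitem{DKoS} I. Diakonikolas, W. Kong and A. Stewart. Efficient algorithms and lower bounds for robust linear regression. SODA, 2019.
\bibitem{Dir} S. Dirksen. Tail bounds via generic chaining. Electron. J. Probab., 2015.
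\bibitem{Gao} C. Gao. Robust regression via multivariate regression depth. Bernoulli, 2020.
\bibitem{GPT} J. Gouveia, P. Parrilo and R. Thomas. Lifts of convex sets and cone factorizations. Math. Oper. Res., 2013.
\bibitem{HKPRSS} S. Hopkins, P. Kothari, A. Potechin, P. Raghavendra, T. Schramm and D. Steurer. The power of sum-of-squares for detecting hidden structures. FOCS, 2017.
\bibitem{Jan} S. Janson. Gaussian Hilbert Spaces. Cambridge University Press, 1997.
\bibitem{LRV} K. Lai, A. Rao and S. Vempala. Agnostic estimation of mean and covariance. FOCS, 2016.
\bibitem{LM} G. Lecu\'e and S. Mendelson. Regularization and the small-ball method I: sparse recovery. Ann. Statist., 2018.
\bibitem{LRS} J. Lee, P. Raghavendra and D. Steurer. Lower bounds on the size of semidefinite programming relaxations. STOC, 2015.
\bibitem{LN} C.-H. Liu and G. Novikov. Robust sparse regression with non-isotropic designs. arXiv:2410.23937, 2024.
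\bibitem{LSLC} L. Liu, Y. Shen, T. Li and C. Caramanis. High dimensional robust sparse regression. AISTATS, 2020.
\bibitem{NRWY} S. Negahban, P. Ravikumar, M. Wainwright and B. Yu. A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers. Statist. Sci., 2012.
\bibitem{Ney} M. Neykov. Polynomial-time near-optimal estimation over certain type-2 convex bodies. Preprint, 2025.
\bibitem{PPN} T. Peng, A. Prasadan and M. Neykov. Robust mean estimation under star-shaped constraints with heavy-tailed noise. arXiv:2604.05063, 2026.
\bibitem{PJL} A. Pensia, V. Jog and P.-L. Loh. Robust regression with covariate filtering: heavy tails and adversarial contamination. arXiv:2009.12976, 2020.
\bibitem{PSBR} A. Prasad, A. Suggala, S. Balakrishnan and P. Ravikumar. Robust estimation via robust gradient estimation. J. R. Stat. Soc. B, 2020.
\bibitem{PN} A. Prasadan and M. Neykov. Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints. Preprint, 2025.
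\bibitem{SF} T. Sasai and H. Fujisawa. Outlier robust and sparse estimation of linear regression coefficients. arXiv preprint, 2022.
\bibitem{Tro} J. Tropp. An introduction to matrix concentration inequalities. Found. Trends Mach. Learn., 2015.
\bibitem{Ver} R. Vershynin. High-Dimensional Probability. Cambridge University Press, 2018.
\bibitem{Vid} G. Vidal. Efficient classical simulation of slightly entangled quantum computations. Phys. Rev. Lett., 2003.
\bibitem{Yan} M. Yannakakis. Expressing combinatorial optimization problems by linear programs. J. Comput. System Sci., 1991.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{t:main}}\label{s:appA}
We use three published inequalities.
\begin{itemize}
\item[(F1)] \cite[Section 8.6]{Ver}. Let $\|\langle x,v\rangle\|_{\psi_2}\le L\|v\|_2$ for all $v$, let $S\subset r\Ball$, and let $t\ge1$. Then $\sup_{v\in S}|\langle x,v\rangle|\le CL(w(S)+tr)$ with probability at least $1-2e^{-t^2}$.
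\item[(F2)] \cite[Theorem 5.5]{Dir}, with the majorizing measure theorem. Let $(f_v)_{v\in S}$ be functions of an i.i.d. sample, with $\|f_v\|_{\psi_2}\le C$ and $\|f_v-f_{v'}\|_{\psi_2}\le C\|v-v'\|_2$. If $t\ge1$ and $w(S)+t\le C\sqrt n$, then with probability at least $1-e^{-t^2}$, the empirical means of all $f_v^2$ are within $C'(w(S)+t)/\sqrt n$ of their expectations.
\item[(F3)] \cite[Theorem A.1]{CGT}. Let $H_i$ be independent, symmetrically distributed, self-adjoint matrices of order $D\ge3$, and let $p\ge2\log D$. Then
\[
\Big(\E\Big\|\sum_iH_i\Big\|_\op^p\Big)^{1/p}\le C\sqrt p\,\Big\|\sum_i\E H_i^2\Big\|_\op^{1/2}+Cp\,\Big(\E\max_i\|H_i\|_\op^p\Big)^{1/p}.
\]
\end{itemize}
We may take $C_2\ge1$, so that $\omega\le\sqrt n$. Each of the events \eqref{ev1}, \eqref{ev2} and \eqref{ev3} below concerns only the clean sample and has probability at least $1-\delta/3$.

\subsection{The sample covariance}
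Let $\hat\Sigma=n^{-1}\sum_ix_ix_i^\top$ and $A_i=B(x_i)\otimes B(x_i)^\top$. Then $\mathcal B(\hat\Sigma-I)=n^{-1}\sum_i(A_i-\E A_i)$. By (F1) and \eqref{pen1}, the $L_p$ norm of $\|B(x_i)\|_\op$ is at most $CL\sqrt{\kappa\ell_B}$ for $p\lesssim\ell_B$. For a unit vector $\zeta$, Minkowski's inequality gives
\[
\big(\E\|B(x_i)^\top\zeta\|_2^4\big)^{1/2}\le CL^2\sum_j\|B_j^\top\zeta\|_2^2\le CL^2.
\]
Furthermore,
\[
A_iA_i^\top\preceq\|B(x_i)\|_\op^2\,B(x_i)B(x_i)^\top\otimes I,\qquad A_i^\top A_i\preceq\|B(x_i)\|_\op^2\,I\otimes B(x_i)B(x_i)^\top.
\]
So, by the Cauchy--Schwarz inequality, $\E A_iA_i^\top$ and $\E A_i^\top A_i$ have norm at most $CL^4\kappa\ell_B$. Symmetrize, pass to self-adjoint dilations, and apply (F3) with $p\asymp\ell_B$. Markov's inequality and $n\ge\kappa\ell_B^2$ give
\begin{align}\label{ev1}
\gamma:=R^2\|\mathcal B(\hat\Sigma-I)\|_\op\le CL^2R^2\Big(\ell_B\sqrt{\frac\kappa n}+\frac{\kappa\ell_B^2}n\Big)\le2CL^2R^2\ell_B\sqrt{\frac\kappa n}.
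\end{align}

\subsection{The weights}
Let $\mathcal C$ be the set of unit vectors in $\R^n$ with at most $2o$ nonzero entries. Chevet's inequality \cite[Section 8.7]{Ver} gives
\[
w(\{z\otimes u:z\in\mathcal C,\ u\in V\})\lesssim w(V)+\sqrt{o\log(1/\eps)}.
\]
The vector $(x_1,\dots,x_n)\in\R^{nd}$ satisfies the hypothesis of (F1) with constant $CL$. Hence
\begin{align}\label{ev2}
\chi:=\sup_{u\in V}\max_{|I|\le2o}\Big(\frac1n\sum_{i\in I}\langle x_i,u\rangle^2\Big)^{1/2}\le CL\Big(\frac\omega{\sqrt n}+\sqrt{\eps\log\frac1\eps}\Big).
\end{align}
Let $\mathcal O$ be the set of replaced indices. The indicator of its complement, together with $M=\hat\Sigma-I$, is feasible in \eqref{weight}. By optimality and \eqref{pen2}, for all $u\in V$,
\[
\frac1n\sum_ia_i\langle X_i,u\rangle^2\le\|u\|_2^2+\gamma,\qquad\frac1n\sum_i\langle x_i,u\rangle^2\ge\|u\|_2^2-\gamma .
\]
Put $\nu_i=1$ for $i\in\mathcal O$ and $\nu_i=1-a_i$ otherwise. Then $\nu_i\in[0,1]$ and $\sum_i\nu_i\le2o$, so $n^{-1}\sum_i\nu_i\langle x_i,u\rangle^2\le\chi^2$. Subtracting the two inequalities above, we obtain
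\[
\frac1n\sum_{i\in\mathcal O}a_i\langle X_i,u\rangle^2\le2\gamma+\chi^2.
\]
Let $s,s'\in[-1,1]^n$ agree outside $\mathcal O$. By the Cauchy--Schwarz inequality, for all $u\in V$,
\begin{align}
\Big|\frac1n\sum_ia_is_i\langle X_i,u\rangle-\frac1n\sum_is_i'\langle x_i,u\rangle\Big|
&=\Big|\frac1n\sum_{i\in\mathcal O}a_is_i\langle X_i,u\rangle-\frac1n\sum_i\nu_is'_i\langle x_i,u\rangle\Big|\nonumber\\
&\le\sqrt{\eps(2\gamma+\chi^2)}+\sqrt{2\eps}\,\chi\le CL\Theta.\label{swap}
\end{align}

\subsection{The clean gradient}
The numbers $r_t$ and $\tau_t$ are deterministic. Fix $t<J$, and write $r=r_t$ and $\tau=\tau_t$. For $\Delta\in rT$ and $u\in V$, put
\[
F_\Delta=\tau^{-1}\clip_\tau(\xi+\langle x,\Delta\rangle),\qquad G_u=\langle x,u\rangle/L .
\]
With $C_1\ge1$ we have $\tau\ge Lr$. So each of the two families $F_\Delta\pm G_u$, indexed by $(\Delta/r,u)\in T\times V$, satisfies the hypotheses of (F2). Use $4FG=(F+G)^2-(F-G)^2$ and a union bound over $t$. We obtain, for all $t<J$, $\Delta\in r_tT$ and $u\in V$,
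\begin{align}\label{ev3}
\Big|\frac1n\sum_i\clip_{\tau_t}(\xi_i+\langle x_i,\Delta\rangle)\langle x_i,u\rangle-\E\big[\clip_{\tau_t}(\xi+\langle x,\Delta\rangle)\langle x,u\rangle\big]\Big|\le CL\tau_t\frac\omega{\sqrt n}.
\end{align}
To evaluate the expectation, put $z=\langle x,\Delta\rangle$. By independence, $\E[\clip_\tau(\xi)\langle x,u\rangle]=0$. Also
\[
|\clip_\tau(\xi+z)-\clip_\tau(\xi)-z|\le|z|\,\mathbf 1\{|\xi|+|z|>\tau\}.
\]
The inequalities of H\"older and Chebyshev give, for $C_1$ large,
\begin{align}\label{bias}
\big|\E[\clip_\tau(\xi+z)\langle x,u\rangle]-\langle\Delta,u\rangle\big|\le CL^2r\,\frac{\sigma+r}\tau\le\frac r{16}.
\end{align}

\subsection{The iteration}
Work on the three events. We show by induction that $\Omega(\beta_t)\le\Omega(\beta^*)$ and $\|\beta_t-\beta^*\|_2\le r_t$. This holds for $t=0$.

If it holds for $t$, then $\Delta=\beta^*-\beta_t\in r_tT$, by Assumption~\ref{a:str}(ii), $r_t\ge r_*$ and $T=-T$. Combine \eqref{swap}, \eqref{ev3} and \eqref{bias}. For $C_2$ large, we get
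\[
h_V(z_t-\beta^*)\le r_t/16+CL\tau_t\Theta\le e_t .
\]
Thus $\beta^*$ is feasible in the program that defines $\beta_{t+1}$. So $v=\beta_{t+1}-\beta^*$ satisfies $\Omega(\beta^*+v)\le\Omega(\beta^*)$ and $h_V(v)\le2e_t$. If $\|v\|_2>r_*$, then $v/\|v\|_2\in T$, and \eqref{cover} gives
\[
\|v\|_2\le h_T(v)\le h_V(v)+\tfrac12\|v\|_2 .
\]
In either case $\|v\|_2\le\max(r_*,4e_t)=r_{t+1}$, which completes the induction.

Finally, $C_2L^3\Theta\le1/16$ implies $4e_t\le r_t/2+4C_2L^3\sigma\Theta$. Therefore $r_J\le\max(r_*,8C_2L^3\sigma\Theta)+2^{-J}r_0$.\qed

\section{Proof of Theorem~\ref{t:oracle}}\label{s:appB}
We cancel the correlation between the covariates and the response, as in the lower bounds of \cite{DKS,DKoS}.

\paragraph{The sample.}
Let $\lambda=\sqrt\eps/4$ and $v\sim\mathcal N(0,I/d)$. Draw the observations independently as follows. Take $Y_i\sim\mathcal N(0,1)$. Put $t_i=\lambda Y_i$ with probability $1-\eps/4$, and $t_i=-\lambda(4/\eps-1)Y_i$ otherwise. Then put $X_i=t_iv+g_i$, with $g_i\sim\mathcal N(0,I)$. Note that
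\[
\E[t_i\mid Y_i]=0,\qquad|t_i|\le|Y_i|/\sqrt\eps,\qquad\E t_i^2\le1/4 .
\]
Suppose that $1/2\le\|v\|_2\le2$, which holds with probability close to $1$. Consider \eqref{model} with $\beta^*=\lambda v\in K_v$ and noise variance $1-\lambda^2\|v\|_2^2$. In that model, $y\sim\mathcal N(0,1)$ and $x\mid y\sim\mathcal N(\lambda yv,\,I-\lambda^2vv^\top)$. Replacing this conditional covariance by $I$ costs at most $\lambda^2\|v\|_2^2\le\eps/4$ in total variation. So the law of $(X_i,Y_i)$ is within $\eps/2$ of the model. By coupling, an adversary can produce our sample with at most $\eps n$ replacements, except with probability $e^{-\eps n/6}$.

\paragraph{Decoupling.}
Let $X$ be the $n\times d$ data matrix. Given $(Y,t)$, its columns are i.i.d. $\mathcal N(0,I+tt^\top/d)$. The Kullback--Leibler divergence from a standard Gaussian matrix is at most $\|t\|_2^4/(4d)$. Given $(X,Y,t)$, we can write
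\[
v=\frac{X^\top t}{d+\|t\|_2^2}+\frac{g'}{\sqrt{d+\|t\|_2^2}},
\]
with $g'$ an independent standard Gaussian vector. Keep this formula, but draw $X$ as a standard Gaussian matrix independent of $(Y,t)$. By Pinsker's inequality, the joint law changes by at most $n/\sqrt d\le c$ in total variation.

\paragraph{The queries.}
Run the estimator with the oracle of the ball $wd^{-1/2}\Ball$. Its queries and its output, normalized to unit length when nonzero, are at most $Q+1$ vectors $u$ that depend only on $(X,Y)$ and its own randomness. For each of them,
\[
|\langle u,v\rangle|\le|\langle Xu,t\rangle|/d+|\langle u,g'\rangle|/\sqrt d .
\]
With probability close to $1$, $\|X\|_\op\le3\sqrt d$ and $\max_i|Y_i|\le2\sqrt{\log n}$. Conditionally on such $(X,Y)$, the $t_i$ are independent, centered and bounded by $2\sqrt{\log n/\eps}$. Hoeffding's inequality and the Gaussian tail bound give
\[
\mathbb P\{|\langle u,v\rangle|\ge w/\sqrt d\mid X,Y\}\le4\exp(-c'\eps w^2/\log n)
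\]
for an absolute $c'>0$. By the bound on $Q$, with probability close to $1$ all these vectors satisfy $|\langle u,v\rangle|<w/\sqrt d$.

For such a direction $u$, the support function of $K_v$ equals $w/\sqrt d$ and is attained only at $wu/\sqrt d$. So the true oracles give the same answers as those of the ball, and the simulated run is the true run. The direction of the output has inner product at most $1/4$ with $v$ in absolute value. Hence
\[
\|\hat\beta-\lambda v\|_2\ge\lambda\sqrt{\|v\|_2^2-1/16}\ge\sqrt\eps/10 .
\]
For suitable $c$ and $C$, the exceptional events have total probability below $1/4$. Averaging over $v$ yields a $v$ with the stated property.\qed
\end{document}
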